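\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ck}{\mathcal K}
\newcommand{\cq}{\mathcal Q}
\DeclareMathOperator{\gap}{gap}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Strongly minimal colourings of infinite perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Aharoni predicts that a perfect graph whose independent sets are of bounded size has a colouring in which some clique receives every colour. For the bound $2$ this is K\"onig's theorem for infinite graphs. We show that it is false for the bound $3$. A variant of the construction refutes a conjecture of Gollin and Heuer on the K\"onig property of hypergraphs with finite edges.
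\end{abstract}

\maketitle

\section{Introduction}

A graph is \emph{perfect} if the chromatic number equals the clique number in each of its finite induced subgraphs. Read as an equality of infinite cardinals, this relation says little. By the Dushnik--Miller theorem \cite{dushnikmiller}, an infinite graph with no infinite independent set contains a clique as large as its whole vertex set, so the two numbers agree whether or not the graph is perfect. To retain the content of the finite relation one asks instead for a colouring together with a clique that meets every colour class. The model for statements of this kind is the infinite version of K\"onig's theorem:

\begin{theorem}[\cite{konig}]\label{konig}
Every bipartite graph has a matching $M$ and a vertex cover consisting of exactly one vertex from each edge of $M$.
\end{theorem}

Aharoni conjectured that such a colouring and clique exist in every perfect graph with no infinite independent set, and this was verified for chordal graphs by Aharoni and Loebl \cite{aharoniloebl}; see also \cite{aharoninote} and \cite[Section~1.1]{joo}. For comparability graphs it is the conjecture of Aharoni and Korman \cite{aharonikorman}, which was refuted by Hollom \cite{hollom}. Hollom's poset has arbitrarily large finite antichains, so it leaves the bounded case of Aharoni's conjecture standing:

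\begin{conjecture}\label{perfectconj}
Let $\Gamma$ be a perfect graph whose independent sets have size at most $k$, for some integer $k$. Then there are a partition of $V(\Gamma)$ into independent sets and a clique meeting all of them.
\end{conjecture}

For $k=2$ this is a restatement of Theorem~\ref{konig}.

A colouring $\cq$ as in the conjecture, viewed as a set of colour classes, is \emph{strongly minimal}: no colouring $\cq'$ satisfies $|\cq'\setminus\cq|<|\cq\setminus\cq'|$. Hollom and Randall Shaw \cite{hrs} found a graph of independence number $3$ with no strongly minimal colouring. Its complement contains induced cycles of length $9$, so that graph is not perfect. We show that perfection does not help, and that Conjecture~\ref{perfectconj} fails for every $k\ge3$.

\begin{theorem}\label{main}
There is a countable perfect graph $\Gamma$ of independence number $3$ such that, in every colouring of $\Gamma$, every clique misses infinitely many colour classes. Moreover, $\Gamma$ has no strongly minimal colouring.
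\end{theorem}

We approach the problem through weighted matchings, using a notion of Aharoni, Berger, Georgakopoulos and Spr\"ussel \cite{abgs}. For a function $f$ and a finite set $A$ we write $f[A]:=\sum_{a\in A}f(a)$.

\begin{definition}
Let $w$ be a weight function on the edges of a hypergraph. A matching $M$ is \emph{strongly $w$-maximal} if $w[N\setminus M]\le w[M\setminus N]$ for every matching $N$ that differs from $M$ in finitely many edges.
\end{definition}

The main theorem of \cite{abgs} is that every graph has such a matching, provided that $w$ takes finitely many values, all rational. In finite matching theory, the weighted results for bipartite graphs carry over to unimodular hypergraphs. Our proof of Theorem~\ref{main} shows that this theorem does not.

\begin{theorem}\label{weighted}
There is a countable unimodular hypergraph, with edges of size at most $3$ and weights $w(e)\in\{1,2\}$, that has no strongly $w$-maximal matching.
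\end{theorem}

As in \cite{abgs}, dual potentials control the finite improvements of an infinite matching, since only finitely many weights and potentials have to be compared. We use a clique of $\Gamma$ as such a system of potentials. Our construction resembles the examples of that paper, in which infinitely many alternating paths of growing length share one or two vertices, and a matching is improved by moving the shared vertices to a later path. Those examples need irrational weights, or a restriction to (almost) perfect matchings. We avoid both by letting the number of shared vertices grow with the path. Our paths, with triples attached to every second edge, are variants of the gadget of \cite{hrs}. What is new is an arrangement of them that is unimodular.

The construction also bears on unweighted hypergraphs. A hypergraph has the \emph{K\"onig property} if it has a matching and a cover as in Theorem~\ref{konig}. Aharoni \cite[Problem~6.7]{survey} asked whether this property passes from the finite subhypergraphs to the whole hypergraph. In that generality the answer is negative \cite{gollinheuer,kaufmannzypen}. For hypergraphs with finite edges, Gollin and Heuer proposed the following.

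\begin{conjecture}[{\cite[Conjecture~6.3]{gollinheuer}}]\label{ghconj}
Let $(V,E)$ be a hypergraph with finite edges. Suppose that every finite subset of $E$ is contained in a finite set $F\subseteq E$ such that $(V,F)$ has the K\"onig property. Then $(V,E)$ has the K\"onig property.
\end{conjecture}

This would derive both the infinite Menger theorem \cite{menger} and the infinite Lucchesi--Younger conjecture of \cite{gollinheuer} from their finite cases. It fails even under a much stronger hypothesis.

\begin{theorem}\label{unweighted}
There is a countable hypergraph $J$ with edges of size at most $3$ such that
\begin{enumerate}
\item\label{local} for every finite set $U$ of vertices, the hypergraph of all edges of $J$ contained in $U$ has the K\"onig property;
\item\label{global} $J$ has no strongly maximal matching, and does not have the K\"onig property;
\item\label{fractional} no fractional matching and fractional cover of $J$ satisfy the complementary slackness conditions.
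\end{enumerate}
\end{theorem}

Fractional pairs of the kind excluded in \ref{fractional} exist in all countable graphs \cite{fractional}. That they need not exist in arbitrary hypergraphs was shown by Aharoni and Holzman \cite{aharoniholzman}.

We do not settle the weaker Conjecture~6.2 of \cite{gollinheuer}, whose hypothesis concerns all finite subhypergraphs, nor the infinite Lucchesi--Younger conjecture itself.

\section{Definitions}

All edges of the hypergraphs below are finite and non-empty. A \emph{matching} is a set of disjoint edges, and a \emph{cover} is a set of vertices meeting every edge. A matching is \emph{strongly maximal} if there is no matching that gains more edges than it loses with respect to it. For a graph or hypergraph $H$ and a set $U$ of vertices, $H[U]$ has vertex set $U$ and consists of the edges of $H$ contained in $U$.

Given a non-negative function $y$ on the edges, put $d_y(v):=\sum_{e\ni v}y(e)$. We call $y$ a \emph{fractional matching} if $d_y(v)\le1$ for every vertex $v$. Matchings are identified with their characteristic functions. A \emph{finite modification} of $y$ is a fractional matching $y'$ that differs from $y$ on finitely many edges. Its \emph{gain}, with respect to weights $w$, is
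\[
\sum_e\bigl(y'(e)-y(e)\bigr)w(e).
\]
A \emph{$w$-cover} is a non-negative function $\pi$ on the vertices with $\pi[e]\ge w(e)$ for every edge $e$. Its values are called \emph{potentials}. When $w\equiv1$ we speak of a \emph{fractional cover}.

A matrix is \emph{totally unimodular} if each of its finite square submatrices has determinant $0$, $1$ or $-1$. A hypergraph is \emph{unimodular} if its vertex--edge incidence matrix is totally unimodular.

We use the theorem of Lov\'asz \cite{lovasz} that the complement of a perfect graph is perfect. We also use three standard facts about finite matrices, all found in \cite[Chapters~19 and~22]{schrijver}.

\begin{theorem}\label{standard}
Let $A$ be a finite matrix with entries in $\{0,1,-1\}$, and let $b$ be an integral vector.
\begin{enumerate}
\item\label{gh} \emph{(Ghouila-Houri)} If every set of rows of $A$ can be given signs so that its signed sum has all entries in $\{0,1,-1\}$, then $A$ is totally unimodular.
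\item\label{hk} \emph{(Hoffman--Kruskal)} If $A$ is totally unimodular, then all vertices of the polyhedron $\{y\ge0\mid Ay\le b\}$ are integral.
\item\label{eg} \emph{(Edmonds--Giles)} Suppose that, for every integral $c$ for which $\min\{c^Tx\mid x\ge0,\ Ax\ge b\}$ is finite, the dual program has an integral optimal solution. Then each such minimum is attained by an integral $x$.
\end{enumerate}
\end{theorem}

\section{Strongly maximal matchings and potentials}

Here we translate Conjecture~\ref{perfectconj} into a statement about weighted matchings.

For a fractional matching $y$ and a $w$-cover $\pi$ define
\[
\gap(y,\pi):=\sum_e y(e)\bigl(\pi[e]-w(e)\bigr)+\sum_v\pi(v)\bigl(1-d_y(v)\bigr).
\]
All terms are non-negative, so the gap is a well-defined element of $[0,\infty]$. The \emph{complementary slackness conditions} say that it is $0$. The next lemma is a quantitative form of the comparison by which strong optimality is certified in \cite{abgs}.

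\begin{lemma}\label{gaplemma}
Every finite modification of $y$ has gain at most $\gap(y,\pi)$.
\end{lemma}

\begin{proof}
Let $y'$ be a finite modification of $y$, let $F$ be the set of edges on which they differ, and let $U:=\bigcup F$. Both $F$ and $U$ are finite. Put $r(e):=\pi[e]-w(e)\ge0$. Then
\begin{align*}
\sum_{e\in F}\bigl(y'(e)-y(e)\bigr)w(e)
&=\sum_{v\in U}\pi(v)\bigl(d_{y'}(v)-d_y(v)\bigr)+\sum_{e\in F}\bigl(y(e)-y'(e)\bigr)r(e)\\
&\le\sum_{v\in U}\pi(v)\bigl(1-d_y(v)\bigr)+\sum_{e\in F}y(e)r(e),
\end{align*}
and this is at most $\gap(y,\pi)$.
\end{proof}

It is convenient to pass to complements. Let $G$ be a graph with no infinite clique. Call $G$ \emph{good} if it has a partition into cliques and an independent set meeting all of them. Conjecture~\ref{perfectconj} says that every perfect graph of finite clique number is good.

Let $\ck(G)$ be the hypergraph on $V(G)$ whose edges are the cliques with at least two vertices, weighted by
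\begin{equation}\label{eq:w}
w(e):=|e|-1.
\end{equation}
Discarding the singleton classes turns a partition $\cq$ of $G$ into cliques into a matching $M_\cq$ of $\ck(G)$, and every matching arises in this way. If a finite set $U$ is partitioned into $m$ cliques, their total weight is $|U|-m$. Therefore, when finitely many classes of $\cq$ are replaced by others, the gain of the corresponding modification of $M_\cq$ is the number of classes saved.

\begin{lemma}\label{missed}
If $M_\cq$ has a finite modification of gain $g$, then every independent set of $G$ misses at least $g$ classes of $\cq$.
\end{lemma}

\begin{proof}
Given an independent set $I$, let $\pi$ be $0$ on $I$ and $1$ elsewhere. For every edge $e$ of $\ck(G)$ we have $\pi[e]-w(e)=1-|e\cap I|\ge0$, so $\pi$ is a $w$-cover. The first sum in $\gap(M_\cq,\pi)$ counts the classes of size at least $2$ missed by $I$, and the second counts the singleton classes missed by $I$. Now apply Lemma~\ref{gaplemma}.
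\end{proof}

For perfect graphs there is a converse, by the usual compactness argument (compare \cite{aharoninote}).

\begin{lemma}\label{equivalence}
A perfect graph $G$ with no infinite clique is good if and only if $\ck(G)$ has a strongly $w$-maximal matching.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{missed}. Conversely, let $M_\cq$ be strongly $w$-maximal, and let $\cq'\subseteq\cq$ be finite. The graph $G[\bigcup\cq']$ cannot be partitioned into fewer than $|\cq'|$ cliques. Its complement is perfect, so it has an independent set of size $|\cq'|$, which contains one vertex from each member of $\cq'$. Since the classes are finite, compactness yields an independent set with one vertex in each member of $\cq$.
\end{proof}

\section{A perfect graph with no strongly minimal colouring}

This section contains the proofs of Theorems~\ref{main} and~\ref{weighted}. We begin with two restrictions on a perfect graph $G$ of finite clique number that is not good.

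First, $G$ must contain a triangle, so the number $3$ in Theorem~\ref{main} cannot be lowered. Indeed, a triangle-free perfect graph is bipartite. Take a matching $M$ and a cover $C$ as in Theorem~\ref{konig}. The edges of $M$ and the unmatched vertices form a partition into cliques, each of which meets the independent set $V(G)\setminus C$.

Second, the set $X$ of vertices of infinite degree must be infinite. Each vertex of $G-X$ lies in finitely many cliques, and every finite induced subgraph of $G-X$ is good. Hence $G-X$ is good, by compactness. Adding the vertices of $X$ as singletons, we obtain a partition $\cq$ of $G$ and an independent set that misses only $|X|$ classes. If $X$ is finite, then by Lemma~\ref{missed} the gains of the finite modifications of $M_\cq$ are bounded. Among those that are matchings, one of largest gain is strongly $w$-maximal, and so $G$ is good by Lemma~\ref{equivalence}.

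In our example $X$ is independent, and $G-X$ is a disjoint union of finite paths.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{weighted}]
Take disjoint paths
\[
P_n=v^n_0v^n_1\dots v^n_{2n+1}\qquad(n=1,2,\dots)
\]
and further vertices $h_1,h_2,\dots$, called \emph{hubs}. For all $1\le k\le n$ join $h_k$ to $v^n_{2k-1}$ and to $v^n_{2k}$. Let $G$ be the resulting graph, and let $\Gamma$ be its complement.

The maximal cliques of $G$ are the \emph{triangles} and the \emph{links}
\[
T^n_k:=\{h_k,v^n_{2k-1},v^n_{2k}\}\quad(1\le k\le n),\qquad
L^n_j:=\{v^n_{2j},v^n_{2j+1}\}\quad(0\le j\le n).
\]
In particular, $\Gamma$ has independence number $3$. Let $H$ be the hypergraph of triangles and links. We weight it by \eqref{eq:w}, so triangles have weight $2$ and links have weight $1$.

Informally, the example works as follows. The cheapest partition of $P_n$ into cliques consists of its $n+1$ links, and no hub can be added to any of them. At the price of one extra class, $P_n$ can instead accommodate all of $h_1,\dots,h_n$. Since each path accommodates only finitely many hubs, every partition of $G$ has infinitely many extra classes. But any finite number of them can be traded for a single extra class on a later path.

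We first check the finite subgraphs.

\begin{proposition}\label{unimodular}
The hypergraph $H$ is unimodular, and the graphs $G$ and $\Gamma$ are perfect.
\end{proposition}

\begin{proof}
Let $U$ be a finite set of vertices. For $j\ge0$ let $\varepsilon(j)$ be the number of hubs $h_k\in U$ with $k\le j$. Define signs by
\[
s(v^n_i):=(-1)^{i+\varepsilon(\lfloor i/2\rfloor)},\qquad s(h_k):=-(-1)^{\varepsilon(k)}.
\]
We claim that
\begin{equation}\label{eq:equitable}
\bigl|s[e\cap U]\bigr|\le1\quad\text{for every edge $e$ of $H$.}
\end{equation}
The two vertices of a link have opposite signs, so \eqref{eq:equitable} holds for links. In a triangle $T^n_k$ we have
\[
s(v^n_{2k-1})=-(-1)^{\varepsilon(k-1)},\qquad s(v^n_{2k})=(-1)^{\varepsilon(k)}.
\]
If $h_k\notin U$, then $\varepsilon(k)=\varepsilon(k-1)$ and these two signs are opposite. If $h_k\in U$, then $\varepsilon(k)=\varepsilon(k-1)+1$ and both equal $-s(h_k)$. In that case $T^n_k\cap U$ consists of $h_k$ and at most two vertices of the opposite sign. This proves \eqref{eq:equitable}, and $H$ is unimodular by Theorem~\ref{standard}\ref{gh}.

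Now consider $G[U]$. It is $3$-colourable, with one colour for the hubs and two for the paths. So its chromatic number equals its clique number if it contains a triangle. If it does not, then each of its edges has the form $e\cap U$ for an edge $e$ of $H$, and by \eqref{eq:equitable} the function $s$ is a proper $2$-colouring. Then $G[U]$ is bipartite, and again the two numbers are equal. Thus $G$ is perfect, and so is its complement $\Gamma$.
\end{proof}

Next we show that every matching can be improved by an arbitrarily large amount.

\begin{proposition}\label{improve}
Let $H'$ be either $H$ or $\ck(G)$, and let $M$ be a matching of $H'$. For every integer $g$, some matching of $H'$ is a finite modification of $M$ of gain at least $g$.
\end{proposition}

\begin{proof}
Every edge of $H'$ meets exactly one of the paths and contains at most one hub. Let $M_n$ be the set of edges of $M$ meeting $P_n$, and let $t_n$ be the number of hubs that they cover.

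The number $w[M_n]-t_n$ counts the edges of $M_n$ that contain two vertices of $P_n$. These pairs of vertices form a matching of $P_n$, so there are at most $n+1$ of them. If there are $n+1$, they form the unique perfect matching of $P_n$, which consists of the links. As links are maximal cliques, we then have $t_n=0$. Hence
\begin{equation}\label{eq:path}
w[M_n]\le
\begin{cases}
n+1&\text{if }t_n=0,\\
n+t_n&\text{if }t_n>0.
\end{cases}
\end{equation}
The same bound applies to every matching of $H'$.

For $q\ge1$, let $a(q)$ be the number of hubs among $h_1,\dots,h_q$ that are not covered by $M$, and let $b(q)$ be the number of indices $n\le q$ with $t_n>0$. For every $k$, either $h_k$ is uncovered or $t_n>0$ for some $n\ge k$. It follows that $a(q)+b(q)\to\infty$. Fix $q$ with $a(q)+b(q)\ge g+1$, and change $M$ in three stages.

\begin{enumerate}
\item For every $n\le q$ with $t_n>0$, replace $M_n$ by the $n+1$ links of $P_n$. This uncovers $t_n$ hubs, all among $h_1,\dots,h_q$. By \eqref{eq:path} it lowers the weight by at most $t_n-1$.

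\item As long as one of $h_1,\dots,h_q$ is covered, let $h_k$ be the first such hub, and let $e$ be the edge covering it.

If $H'=\ck(G)$, replace $e$ by $e\setminus\{h_k\}$ when $|e|=3$, and delete $e$ when $|e|=2$.

If $H'=H$, then $e=T^n_k$ for some $n$, and we replace it by $L^n_{k-1}$. The only further edge of $H$ that can meet this link is $T^n_{k-1}$, when $k>1$. It is not in the current matching, because $h_{k-1}$ is uncovered.

In either case we obtain a matching that covers one hub fewer, and the weight drops by exactly $1$.

\item Now $h_1,\dots,h_q$ are all uncovered. By \eqref{eq:path}, the edges of the current matching that meet $P_q$ have total weight at most $q+1$. Replace them by $T^q_1,\dots,T^q_q$, which have total weight $2q$.
\end{enumerate}

Only finitely many edges were changed. The first two stages uncover $q-a(q)$ hubs, and lower the weight by at most $q-a(q)-b(q)$. The third raises it by at least $q-1$. The gain is therefore at least $a(q)+b(q)-1\ge g$.
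\end{proof}

Theorem~\ref{weighted} follows from Propositions~\ref{unimodular} and~\ref{improve}, the latter with $H'=H$.

For Theorem~\ref{main}, let $\cq$ be a colouring of $\Gamma$, that is, a partition of $G$ into cliques. By Proposition~\ref{improve} with $H'=\ck(G)$, there are matchings of $\ck(G)$ that are finite modifications of $M_\cq$ of arbitrarily large gain. Any of positive gain replaces finitely many classes of $\cq$ by fewer, so $\cq$ is not strongly minimal. Finally, a clique of $\Gamma$ is an independent set of $G$, so by Lemma~\ref{missed} it misses infinitely many classes of $\cq$.
\end{proof}

\section{The unweighted case}

We now remove the weights and prove Theorem~\ref{unweighted}. In $H$ a hub is matched by \emph{using} a triangle, which pays because triangles have weight $2$. In the new hypergraph a hub is matched by \emph{giving up} a triangle, which releases a vertex for it. Throughout this section $w\equiv1$.

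The hypergraph $J$ has vertices $h_k$ for $k\ge1$, vertices $v^n_i$ for $1\le i\le2n$, and new vertices $z^n_k$ for $1\le k\le n$. Its edges are
\begin{align*}
S^n_k&:=\{h_k,z^n_k\}&&(1\le k\le n),\\
R^n_k&:=\{z^n_k,v^n_{2k-1},v^n_{2k}\}&&(1\le k\le n),\\
L^n_j&:=\{v^n_{2j},v^n_{2j+1}\}&&(1\le j<n).
\end{align*}
The sequence $R^n_1,L^n_1,R^n_2,\dots,L^n_{n-1},R^n_n$ is the $n$th \emph{chain}. Two of its members meet if and only if they are consecutive. Up to its two ends, a chain is the gadget of \cite{hrs}.

Although $J$ is not unimodular, its finite packing problems reduce to those of $H$.

\begin{proposition}\label{finitekonig}
For every finite $U\subseteq V(J)$, the hypergraph $J[U]$ has the K\"onig property.
\end{proposition}

\begin{proof}
Let $J_N$ consist of the edges of $J$ with upper index at most $N$, together with their vertices. Choose $N$ with $U\subseteq V(J_N)$, so that $J[U]=J_N[U]$. For a non-negative integral function $c$ on $V(J_N)$ consider the linear program
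\begin{equation}\label{eq:lp}
\max\Bigl\{\sum_{e\in E(J_N)}y(e)\ \Big|\ y\ge0,\ d_y(v)\le c(v)\text{ for all }v\in V(J_N)\Bigr\}.
\end{equation}
We show that it has an integral optimal solution.

Form a second program by replacing, for each $k\le N$, the variables $y(S^n_k)$ by a single variable $\sigma_k\ge0$, which takes the place of their sum in the objective. Keep the constraints at the vertices $v^n_i$, and replace the others by
\begin{gather}
\sigma_k+\sum_{n=k}^N y(R^n_k)\le\sum_{n=k}^N c(z^n_k),\label{eq:merged}\\
\sigma_k\le c(h_k),\qquad y(R^n_k)\le c(z^n_k).\label{eq:bounds}
\end{gather}
Every feasible solution of \eqref{eq:lp} gives a feasible solution of the second program with the same value, by putting $\sigma_k=\sum_n y(S^n_k)$. Conversely, take an integral feasible solution of the second program. By \eqref{eq:bounds} the integers $c(z^n_k)-y(R^n_k)$ are non-negative, and by \eqref{eq:merged} their sum over $n$ is at least $\sigma_k$. So we can write $\sigma_k=\sum_n y(S^n_k)$ with integers $0\le y(S^n_k)\le c(z^n_k)-y(R^n_k)$. This gives an integral feasible solution of \eqref{eq:lp} with the same value.

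In the matrix of the second program, identify the row \eqref{eq:merged} with the hub $h_k$, and the column of $R^n_k$ with the triangle $T^n_k$. The matrix then becomes a submatrix of the incidence matrix of $H$, extended first by unit columns for the $\sigma_k$ and then by the unit rows \eqref{eq:bounds}. Such extensions preserve total unimodularity, so the matrix is totally unimodular by Proposition~\ref{unimodular}. By Theorem~\ref{standard}\ref{hk} the second program has an integral optimal solution, and hence so has \eqref{eq:lp}.

Now \eqref{eq:lp} is the dual of the problem of minimising $\sum_v c(v)x(v)$ over the fractional covers $x$ of $J_N$, and that minimum is finite only if $c\ge0$. By Theorem~\ref{standard}\ref{eg} it is attained by an integral $x$. Take for $c$ the characteristic function of $U$. An integral optimal solution of \eqref{eq:lp} is then a matching $M$ of $J[U]$, and we obtain an integral fractional cover $x$ with $x[U]=|M|$. The set $\{v\in U\mid x(v)\ge1\}$ covers $J[U]$ and has at most $|M|$ elements. It therefore consists of exactly one vertex from each edge of $M$.
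\end{proof}

The counterpart of Proposition~\ref{improve} holds even for fractional matchings.

\begin{proposition}\label{improveJ}
Every fractional matching $y$ of $J$ has finite modifications of arbitrarily large gain. If $y$ is a matching, they can be chosen to be matchings.
\end{proposition}

\begin{proof}
Let $m_n$ be the sum of $y$ over the $n$th chain, and put
\[
\delta_n:=n-m_n,\qquad u_k:=1-d_y(h_k)\ge0.
\]
After removing $R^n_k$, the chain splits into $n-1$ pairs of consecutive edges, and $y$ sums to at most $1$ on each pair. Using also the constraint at $z^n_k$, we get
\[
m_n\le n-1+y(R^n_k)\le n-y(S^n_k).
\]
Thus $\delta_n\ge y(S^n_k)\ge0$ whenever $k\le n$, and so
\[
u_k+\sum_{n\ge k}\delta_n\ \ge\ u_k+d_y(h_k)=1\qquad\text{for every }k.
\]
Every tail of the series $\sum_k(u_k+\delta_k)$ is therefore at least $1$, and the series diverges.

Given $q$, define $y'$ from $y$ by the following changes.
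\begin{enumerate}
\item For every $n\le q$, give value $1$ to the edges $R^n_k$, and value $0$ to the edges $L^n_j$ and $S^n_k$.
\item Give value $0$ to the edges $R^{q+1}_k$, and value $1$ to the edges $L^{q+1}_j$.
\item For every $k\le q$, put $y'(S^{q+1}_k):=1-\sum_{n>q+1}y(S^n_k)$.
\end{enumerate}
The values in the last step lie in $[0,1]$, and the only other edge at $z^{q+1}_k$ now has value $0$. Each of $h_1,\dots,h_q$ has $d_{y'}(h_k)=1$, and nothing has changed at the other hubs. So $y'$ is a finite modification of $y$, and it is integral if $y$ is.

The first $q$ chains contribute $\sum_{n\le q}\delta_n$ to the gain. The next chain contributes $q-m_{q+1}\ge-1$. The edges at the hubs contribute $\sum_{k\le q}u_k$. Altogether the gain is at least
\[
\sum_{k\le q}(u_k+\delta_k)-1,
\]
which tends to infinity with $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unweighted}]
Part~\ref{local} is Proposition~\ref{finitekonig}. By Proposition~\ref{improveJ}, no matching of $J$ is strongly maximal. By the same proposition and Lemma~\ref{gaplemma}, we have $\gap(y,\pi)=\infty$ for every fractional matching $y$ and every fractional cover $\pi$. This proves~\ref{fractional}. It also completes~\ref{global}, since a matching and a cover witnessing the K\"onig property would have gap $0$.
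\end{proof}

Every finite set $F$ of edges of $J$ is contained in the finite edge set of $J[\bigcup F]$. So $J$ satisfies the hypothesis of Conjecture~\ref{ghconj}, and that conjecture is false.

Part~\ref{local} does not extend to arbitrary finite sets of edges of $J$. Go from $h_1$ to $h_2$ through the third chain, from $h_2$ to $h_3$ through the fourth, and back to $h_1$ through the fifth. This uses $5+5+7=17$ edges, whose intersection graph is a cycle. At most $8$ of them are pairwise disjoint, while $9$ vertices are needed to cover them. This is why $J$ leaves Conjecture~6.2 of \cite{gollinheuer} open.

\end{document}
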